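\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Curl}{\operatorname{Curl}_{\Lambda\mathscr A}}
\newcommand{\GL}{\mathrm{GL}^+(3)}
\newcommand{\sd}{\slashed\partial}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\title{A short proof of global existence for the nonisentropic compressible Euler equations with vacuum boundary near affine motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

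\begin{document}
\maketitle

\begin{abstract}
Rickard, Had\v zi\'c and Jang showed that small perturbations of expanding affine motions of an ideal gas, with variable entropy and a physical vacuum boundary, exist for all time. We give a short, self-contained proof of their theorem, with the same norms and the same number of derivatives. A single Gronwall inequality covers every adiabatic constant $\gamma>1$. It holds for a polynomial Galerkin scheme, so it also constructs the solution, and no local existence theory is needed. We make explicit a regularity condition at the centre of the gas which the original proof uses tacitly, and show that solutions of finite norm require it.
\end{abstract}

\section{Introduction}

An ideal gas with adiabatic constant $\gamma>1$, filling a bounded region $\Omega(t)\subset\mathbb R^3$, obeys the Euler equations
\begin{equation}\label{E:EULER}
\partial_t\hat\rho+\dv(\hat\rho\,\mathbf u)=0,\qquad
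\hat\rho\,(\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u)+\nabla\hat p=0,\qquad
\partial_t\hat S+\mathbf u\cdot\nabla\hat S=0,
\end{equation}
with $\hat p=\hat\rho^\gamma e^{\hat S}$. The boundary moves with the gas. It is a \emph{physical vacuum} boundary when $\hat p/\hat\rho$ is comparable to the distance from it.

For constant entropy, the local theory of this degenerate problem is due to Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}. Eulerian theories were later given by Ifrim--Tataru \cite{IT} and, for variable entropy, by Liu--Luo \cite{LL}. Sideris \cite{Si} constructed global solutions whose flow map is linear in space. In the isentropic case their stability was proved by Had\v zi\'c--Jang \cite{HJ} for $\gamma\le\frac53$ and by Shkoller--Sideris \cite{SS} for all $\gamma$; see also \cite{PHJ}. Rickard, Had\v zi\'c and Jang \cite{RHJ} extended this to variable entropy. Their proof consists of an adaptation of the local theory of \cite{JM}, a set of curl estimates, a set of weighted energy estimates, and a modification of both for $\gamma>\frac53$. We know of no simpler proof in the later literature.

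The proof given here uses no existence theorem for the Euler equations and no lemma from the works above. It has three ingredients.

\begin{enumerate}
\item The change of variables $(t,x)\mapsto(t,x)/(1+t)$, used for gases by Serre \cite{Se}, turns $[0,\infty)$ into $[0,1)$. Its only trace in the equation is a factor in the sound speed, which is integrable in time for every $\gamma>1$.

\item The operators $L_q=(y\cdot\nabla+q+\frac32)^2-\Delta$ on the unit ball satisfy $\nabla L_q=L_{q+1}\nabla$. We build the Sobolev inner products from their powers. The gradient and the degenerate divergence are then exactly adjoint at every order, and one projection onto polynomials is orthogonal at every order. This replaces the cut-offs and commutator formulae at the vacuum boundary.

\item We treat the stress and the vorticity as independent unknowns. The enlarged system has a positive energy which survives the projection. That its solutions solve the Euler equations is checked afterwards by an $L^2$ estimate.
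\end{enumerate}

Several ideas are borrowed. Up to a constant, $L_q$ is the classical operator of orthogonal polynomials on the ball \cite{DX,Fi}. Raising the weight by one power for each normal derivative, and splitting the linearized pressure into gradient, divergence and curl, come from \cite{JM}. Zeng \cite{Ze} works with Cartesian and rotation fields on the whole ball, as we do. Our time weights are those of \cite{HJ,SS,RHJ} in new variables, and the integrating factor for the vorticity is from \cite{RHJ}. Adding constraints to a free boundary problem and then propagating them is a known device; see Oliynyk \cite{Ol}. What we believe to be new is the enlarged system and its combination with the exact adjointness in (2).

\subsection{Nonisentropic Affine Motion}

Let $\Omega$ be the unit ball, $r=|y|$ and $\alpha=1/(\gamma-1)$. Throughout,
\[
N\ge2\lceil\alpha\rceil+12,\qquad k\ge N+1,\qquad\delta>0,
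\]
and $\phi$ belongs to $\mathcal Z_k=\{\phi\in C^k[0,1]:\phi>0,\ \phi'(0)=\alpha\phi(0)\}$. The reference density, pressure and entropy are the radial functions
\[
\rho=(1-r)^\alpha\phi(r),\qquad p=\delta\int_r^1\ell\rho(\ell)\,d\ell,\qquad S=\log(p/\rho^\gamma).
\]
Thus $\nabla p=-\delta\rho y$. An affine motion is a flow map $A(t)y$, where $A(t)\in\GL$ solves
\begin{equation}\label{E:A}
\ddot A=\delta(\det A)^{1-\gamma}A^{-\top}.
\end{equation}
As in \cite{RHJ}, we consider those for which $\det A(t)\sim1+t^3$ on $[0,\infty)$.

One hypothesis needs comment. The interior estimates of \cite{RHJ} take $N+1$ Cartesian derivatives of $S$ at the origin. Membership of $\phi$ in $\mathcal Z_k$ does not provide them: $\phi=(1+r)^\alpha(1+r^3)$ gives $\rho=(1-r^2)^\alpha(1+r^3)\notin H^5_{\rm loc}(\Omega)$. We therefore state the following condition, which is not printed in \cite{RHJ}:
\begin{equation}\label{E:H}
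\rho\text{, as a function of $y$, is of class $H^{N+1}$ near }y=0.\tag{H}
\end{equation}
It holds in particular if $\rho$ is $C^k$ there. Appendix~\ref{A:CENTRE} shows that when \eqref{E:H} fails, some arbitrarily small data have no solution, even for a short time, in the class of finite norm used in \cite{RHJ}. So we prove the theorem for exactly those profiles for which it holds in that class. We make no claim about rougher solutions for the other profiles.

Set
\[
w=1-r^2,\qquad\varrho=\rho/w^\alpha,\qquad\sigma=p/(w\rho).
\]

\begin{lemma}\label{L:PROFILE}
The functions $\varrho,\sigma$ are continuous and positive on $\bar\Omega$, and $S$ is bounded. Under \eqref{E:H}, all three belong to $H^{N+1}(\Omega)$.
\end{lemma}

\begin{proof}
We have $\varrho=\phi/(1+r)^\alpha$, $S=\log\sigma-(\gamma-1)\log\varrho$, and
\[
\sigma=\frac{\delta}{(1+r)\phi(r)}\int_0^1z^\alpha\,\big(\ell\phi(\ell)\big)\Big|_{\ell=1-(1-r)z}\,dz .
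\]
This gives positivity, and $C^k$ regularity away from the origin. Near the origin use \eqref{E:H} and $\nabla p=-\delta\rho y$.
\end{proof}

\section{Formulation and Main Global Existence Result}

\subsection{Lagrangian Coordinates}

Let $\zeta(t,\cdot):\Omega\to\Omega(t)$ be the flow map, and let the particle $y$ have density $\rho(y)/\det D\zeta$ and entropy $S(y)$. Here $(Df)_{ij}=\partial_jf_i$, and the divergence of a matrix is taken along rows. Then \eqref{E:EULER} reduces to
\begin{equation}\label{E:LAG}
\rho\,\partial_t^2\zeta+\dv\big(p\,(\det D\zeta)^{1-\gamma}(D\zeta)^{-\top}\big)=0 .
\end{equation}
The initial value problem of \cite{RHJ} is \eqref{E:LAG} written in the variables
\[
\mu=(\det A)^{1/3},\qquad d\tau=dt/\mu,\qquad\zeta=A\eta,\qquad\eta=y+\theta,\qquad V=\partial_\tau\theta,
\]
with $(\theta,V)=(\theta_0,V_0)$ at $\tau=t=0$. Since $\mu\sim1+t$, a solution is global in $\tau$ if and only if it is global in $t$.

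We use instead
\[
s=\frac t{1+t}\in[0,1),\qquad\chi=\frac\zeta{1+t},\qquad B=\frac A{1+t},
\]
and from now on a prime denotes $\partial_s$. Put
\[
u=\chi-By=B\theta,\qquad v=u',\qquad G=Du,\qquad F=D\chi=B+G,\qquad J=\det F,
\]
and define
\[
\sT(F)=\sigma J^{1-\gamma}F^{-\top},\qquad\cD\Pi=\rho^{-1}\dv(w\rho\,\Pi).
\]
We have $\partial_t^2\zeta=(1+t)^{-3}\chi''$, and $\sT$ is homogeneous of degree $2-3\gamma$. Hence \eqref{E:LAG} becomes
\begin{equation}\label{E:CHI}
\chi''=-c^2\,\cD\sT(F),\qquad c(s)=(1-s)^{(3\gamma-5)/2}.
\end{equation}
The affine solution is $\chi=By$, where $B''=\delta c^2(\det B)^{1-\gamma}B^{-\top}$. A \emph{classical solution} of \eqref{E:CHI} is one with $J>0$ on $\bar\Omega$ which is continuous in $s$ with values in $C^3(\bar\Omega)$ and $C^2$ in $s$ with values in $C^1(\bar\Omega)$.

The two time weights are
\[
a=\max(1,c),\qquad b=\min(1,c),\qquad\text{so that}\quad c=ab,\quad b\le1\le a .
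\]

\begin{lemma}\label{L:TIME}
The weight $a$ is nondecreasing, $b$ is nonincreasing, and $\int_0^1a\,ds<\infty$. The matrix $B$ stays in a compact subset of $\GL$, and $|B'|\lesssim a$, $|B''|\lesssim c^2$.
\end{lemma}

\begin{proof}
The function $c$ is monotone, $c(0)=1$, and $(3\gamma-5)/2>-1$. Equation \eqref{E:A} conserves $\frac12|\dot A|^2+\alpha\delta(\det A)^{1-\gamma}$, so $|B|\lesssim1$, while $\det B\sim1$ by assumption. Therefore $|B''|\lesssim c^2$ and $|B'(s)|\lesssim1+a(s)\int_0^sa\lesssim a(s)$.
\end{proof}

\subsection{Notation}

Implicit constants depend only on $\gamma$, $N$ and the affine motion, unless we say otherwise. Spatial integrals are over $\Omega$. For matrices and vectors we write
\[
H:\tilde H=\tr(H^\top\tilde H),\qquad\{F,H\}=F^\top H-H^\top F,\qquad\xi\wedge\tilde\xi=\xi\otimes\tilde\xi-\tilde\xi\otimes\xi .
\]
Let $X_r=y\cdot\nabla$ and $\sd_{ij}=y_i\partial_j-y_j\partial_i$. A \emph{word} $Z$ is a composition of the letters $\partial_i$ and $\sd_{ij}$, $i<j$. Its length is $|Z|$, and $o(Z)$ is the number of its letters $\partial_i$.

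For $q\ge0$ define inner products, componentwise on vectors and matrices, by $\langle f,g\rangle_{q,0}=\int w^qfg$ and
\begin{equation}\label{E:REC}
\langle f,g\rangle_{q,M+1}=(q+\tfrac32)^2\langle f,g\rangle_{q,M}+\langle Df,Dg\rangle_{q+1,M}+\sum_{i<j}\langle\sd_{ij}f,\sd_{ij}g\rangle_{q,M}.
\end{equation}
Unfolding the recursion gives
\[
\langle f,g\rangle_{q,M}=\sum_{|Z|\le M}\kappa_Z\int w^{q+o(Z)}\,Zf\,Zg
\]
with constants $\kappa_Z=\kappa_Z(q,M)>0$. Let $H^M_q$ be the Hilbert space of functions for which the norm $\|f\|_{q,M}$ is finite. We abbreviate
\[
\|f\|_M=\|f\|_{\alpha+1,M},\qquad(f,g)_Z=\kappa_Z(\alpha+1,N)\int w^{\alpha+1+o(Z)}fg,\qquad|f|_Z^2=(f,f)_Z .
\]
Thus $\langle f,g\rangle_{\alpha+1,N}=\sum_{|Z|\le N}(Zf,Zg)_Z$. The definitions give
\begin{equation}\label{E:TRIV}
\|Df\|_{M-1}\le\|f\|_{\alpha,M},\qquad\|f\|_M\lesssim\|f\|_{\alpha,M}.
\end{equation}
Appendix~\ref{A:SOB} shows that $H^{N-1}_{\alpha+1}$ and $H^N_{\alpha+1}$ are algebras embedded in $C^3(\bar\Omega)$. We fix $\epsilon_*\in(0,1]$ so small that, whenever $\|G\|_{N-1}\le\epsilon_*$, all values of $B(s)+G$ lie in one compact subset of $\GL$.

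\subsection{High-order Quantities}

We first recall the norms of \cite{RHJ}. Let $\psi$ be a smooth cut-off with values in $[0,1]$, equal to $0$ for $r\le\frac14$ and to $1$ for $r\ge\frac34$. Let $Y$ run over two families of operators, each of order $|Y|$ and carrying a measure:
\[
Y=X_r^j\sd^\beta,\quad dm_Y=\psi\rho^{1+j/\alpha}e^S\,dy;\qquad\quad Y=\partial^\nu,\quad dm_Y=(1-\psi)\rho\,e^S\,dy .
\]
Let $d=\min(3\gamma-3,2)$. Put $\mu_Y=\mu^{d+3-3\gamma}$ if $|Y|=N$, and $\mu_Y=1$ otherwise. With $\mathscr A=(D\eta)^{-1}$ and $\Lambda=\mu^2A^{-1}A^{-\top}$, put
\[
\nabla_\eta f=Df\,\mathscr A,\qquad\dv_\eta f=\tr\nabla_\eta f,\qquad\Curl f=Df\mathscr A\Lambda-(Df\mathscr A\Lambda)^\top .
\]
Then
\begin{align*}
\cS^N&=\sum_{|Y|\le N}\int\Big(\mu^d|YV|^2+|Y\theta|^2+\mu_Y\rho^{1/\alpha}\big(|\nabla_\eta Y\theta|^2+|\dv_\eta Y\theta|^2\big)\Big)\,dm_Y,\\
\cB^N&=\sum_{|Y|\le N}\mu_Y\int\rho^{1/\alpha}\,|\Curl YV|^2\,dm_Y .
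\end{align*}
(In \cite{RHJ} one also takes suprema over earlier times.)

Our own quantity involves the perturbation of the vorticity, $\omega=\{F,F'\}-\{B,B'\}$:
\[
\cN(s)=\|u\|_{\alpha,N}^2+a^{-2}\big(\|v\|_{\alpha,N}^2+\|\omega\|_N^2\big)+b^2\|G\|_N^2 .
\]
The next lemma only translates notation. It is proved in Appendix~\ref{A:DER}.

\begin{lemma}\label{L:COMPARE}
At any time at which $\cS^N$ or $\cN$ is sufficiently small,
\[
b^2\cN\lesssim\cS^N+\mu^d\cB^N\lesssim\cN .
\]
\end{lemma}

\subsection{Main Theorem}

\begin{theorem}\label{T:MAIN}
Let $\gamma>1$, $N\ge2\lceil\alpha\rceil+12$ and $k\ge N+1$. Fix an affine motion with parameters
\[
(A(0),\dot A(0),\delta,\phi)\in\GL\times\mathbb M^{3\times3}\times\mathbb R_+\times\mathcal Z_k,
\]
for which $\det A(t)\sim1+t^3$ and \eqref{E:H} holds. There is $\varepsilon_0>0$ such that any data $(\theta_0,V_0)$ with $\cS^N(0)+\cB^N(0)\le\varepsilon\le\varepsilon_0$ launch a global classical solution of \eqref{E:LAG}, and
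\[
\sup_{\tau\ge0}\big(\cS^N+\mu^d\cB^N\big)\lesssim\varepsilon .
\]
Each $\zeta(t,\cdot)$ is a diffeomorphism of $\bar\Omega$ onto its image, and the physical vacuum condition holds. No other solution with positive Jacobian and locally bounded $\cS^N$ has these data.
\end{theorem}

The theorem follows from its version in the variable $s$.

\begin{proposition}\label{P:MAIN}
If $\cN(0)$ is sufficiently small, then \eqref{E:CHI} has a classical solution on $[0,1)$ with the given data, and $\cN(s)\lesssim\cN(0)$. Classical solutions are determined by their data.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
Since $b(0)=1$, Lemma~\ref{L:COMPARE} gives $\cN(0)\lesssim\varepsilon$. Apply Proposition~\ref{P:MAIN}, and then Lemma~\ref{L:COMPARE} at each time. As $\|D\theta\|_{L^\infty}\lesssim\sqrt\varepsilon$ and $\Omega$ is convex, $\zeta(t,\cdot)$ is a diffeomorphism. The ratio of pressure to density is $w\sigma(\det D\zeta)^{1-\gamma}$, which vanishes linearly at the boundary. Finally, if $\cS^N$ is locally bounded, then so are $\theta$ and $V$ in $H^N_\alpha\subset C^3(\bar\Omega)$, by \eqref{E:NORMS}. Equation \eqref{E:CHI} then shows that the solution is classical.
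\end{proof}

Section~\ref{S:CURL} introduces the enlarged system, Section~\ref{S:ENERGY} solves its Galerkin approximation, and Section~\ref{S:LIMIT} completes the proof of Proposition~\ref{P:MAIN}.

\section{Curl Identities}\label{S:CURL}

Define linear maps, acting on matrices $H,R$ and vectors $g$, by
\begin{align*}
\sC(F)H&=\sigma J^{1-\gamma}\big(HF^{-1}+(\gamma-1)\tr(HF^{-1})\,I\big)F^{-\top},\\
\sK(F)R&=\sigma J^{1-\gamma}F^{-\top}RF^{-1}F^{-\top},\\
\sW(F)g&=\gamma^{-1}(F^\top g)\wedge\nabla S .
\end{align*}
The map $\sC(F)$ is symmetric and positive definite, because
\[
\sC(F)H:\tilde H=\sigma J^{1-\gamma}\big(HF^{-1}:\tilde HF^{-1}+(\gamma-1)\tr(HF^{-1})\tr(\tilde HF^{-1})\big).
\]
The map $\sW(F)$ depends linearly on $F$ and has antisymmetric values.

\begin{lemma}\label{L:ID}
Let $F=D\chi$ with $J>0$, and let $h=\cD\sT(F)$. Then
\begin{align}
-\sT(F)'&=\sC(F)F'-\sK(F)\{F,F'\},\label{E:ID1}\\
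\{F,Dh\}&=\sW(F)h.\label{E:ID2}
\end{align}
\end{lemma}

\begin{proof}
With $\Theta=F'F^{-1}$ we have $-\sT(F)'=\sigma J^{1-\gamma}\big(\Theta^\top+(\gamma-1)(\tr\Theta)I\big)F^{-\top}$ and $\Theta-\Theta^\top=F^{-\top}\{F,F'\}F^{-1}$. This is \eqref{E:ID1}.

Put $P=pJ^{-\gamma}$. The Piola identity $\dv(JF^{-\top})=0$ gives
\begin{equation}\label{E:PIOLA}
F^\top h=\frac J\rho\nabla P=e^{S/\gamma}\,\nabla\frac{P^{1-1/\gamma}}{1-1/\gamma}.
\end{equation}
Take $D(\cdot)-D(\cdot)^\top$ of both sides. The left side gives $\{F,Dh\}$, as the second derivatives of $\chi$ cancel. The right side gives $\sW(F)h$.
\end{proof}

By \eqref{E:ID2}, a classical solution satisfies $\{F,F'\}'=\{F,D\chi''\}=\sW(F)\chi''$. Subtract from this equation, from \eqref{E:ID1} and from \eqref{E:CHI} the same equations for the affine solution. In terms of
\begin{equation}\label{E:CONSTR}
\Pi=\sT(B)-\sT(F),\qquad\omega=\{F,F'\}-\{B,B'\},
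\end{equation}
the result is the \emph{enlarged system}
\begin{equation}\label{E:SYS}
v'=c^2\cD\Pi,\qquad G'=Dv,\qquad\Pi'=\sC(F)G'+r_1,\qquad\omega'=\sW(F)v'+r_2,
\end{equation}
where $F=B+G$ and
\[
r_1=\big(\sC(F)-\sC(B)\big)B'-\big(\sK(F)-\sK(B)\big)\{B,B'\}-\sK(F)\omega,\qquad r_2=\sW(G)B''y .
\]
We now regard $v,G,\Pi,\omega$ as independent unknowns. Given data $(u_0,v_0)$, we set $v(0)=v_0$ and $G(0)=Du_0$, and impose \eqref{E:CONSTR} at $s=0$ only, with $F'(0)=B'(0)+Dv_0$.

\begin{proposition}\label{P:CONSTR}
Let $(v,G,\Pi,\omega)\in C([0,1);C^2(\bar\Omega))\cap C^1([0,1);C^1(\bar\Omega))$ solve \eqref{E:SYS} with these data and with $J>0$. Then \eqref{E:CONSTR} holds for all $s$, and $\chi=By+u_0+\int_0^sv$ is a classical solution of \eqref{E:CHI}.
\end{proposition}

\begin{proof}
Clearly $D\chi=F$. Consider
\[
Q=\Pi-\sT(B)+\sT(F),\qquad R=\{F,F'\}-\{B,B'\}-\omega,\qquad g=\cD Q .
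\]
All three vanish at $s=0$, and $R$ is antisymmetric. By \eqref{E:SYS} and \eqref{E:ID1},
\[
Q'=\sK(F)R,\qquad\chi''=-c^2\cD\sT(F)+c^2g,\qquad R'=\{F,D\chi''\}-\sW(F)\chi''.
\]
By \eqref{E:ID2} the pressure term drops out of $R'$, which leaves
\[
g'=\cD\big(\sK(F)R\big),\qquad R'=c^2\big(\{F,Dg\}-\sW(F)g\big).
\]
For a matrix $H$ write $H^\sharp=J^{(1-\gamma)/2}F^{-\top}HF^{-1}$. Since $R$ is antisymmetric,
\[
w\rho\,\sK(F)R:Dg=\tfrac12\,p\,R^\sharp:\{F,Dg\}^\sharp .
\]
Differentiate $e=c^2\int\rho|g|^2+\frac12\int p|R^\sharp|^2$ and integrate by parts in the first term. There is no boundary term, since $w\rho=0$ on $\partial\Omega$, and the two terms containing $Dg$ cancel. As $p\lesssim\rho$, we obtain $e'\le C(s_0)\,e$ on $[0,s_0]$ for each $s_0<1$. Thus $R=0$, and then $Q=0$.
\end{proof}

\section{Energy Estimates}\label{S:ENERGY}

Let $\cP_n$ be the space of polynomials of degree at most $n$, and let $P_n$ be the $H^0_\alpha$-orthogonal projection onto it. The operator
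\[
L_q=(X_r+q+\tfrac32)^2-\Delta
\]
preserves $\cP_n$ and commutes with each $\sd_{ij}$. Since $\partial_iX_r=(X_r+1)\partial_i$,
\begin{equation}\label{E:INTER}
DL_q=L_{q+1}D .
\end{equation}

\begin{lemma}\label{L:JACOBI}
If $f\in H^M_q$ and $g$ is a polynomial, then $\langle f,g\rangle_{q,M}=\langle f,L_q^Mg\rangle_{q,0}$. Consequently $P_n$ is an orthogonal projection in every $H^M_\alpha$, and
\begin{equation}\label{E:CS}
|\langle f,g\rangle_{q,M}|\le\|f\|_{q,M+1}\|g\|_{q,M-1}\qquad(f\in H^{M+1}_q,\ M\ge1).
\end{equation}
\end{lemma}

\begin{proof}
By density (Lemma~\ref{L:EMB}) we may take $f$ to be a polynomial. From $\sum_{i<j}\sd_{ij}^2=r^2\Delta-X_r^2-X_r$ we get
\[
L_qg=(q+\tfrac32)^2g-w^{-q}\dv(w^{q+1}\nabla g)-\sum_{i<j}\sd_{ij}^2g .
\]
Integration by parts gives the case $M=1$. If the claim holds for $M$ and all $q$, then \eqref{E:REC} and \eqref{E:INTER} give
\[
\langle f,g\rangle_{q,M+1}=\langle f,L_q^Mg\rangle_{q,1}=\langle f,L_q^{M+1}g\rangle_{q,0}.
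\]
The statement on $P_n$ follows because $L_\alpha$ preserves $\cP_n$. For \eqref{E:CS}, note that $\langle f,g\rangle_{q,M}=\langle L_qf,g\rangle_{q,M-1}$ and $\|L_qf\|_{q,M-1}=\|f\|_{q,M+1}$.
\end{proof}

\begin{lemma}\label{L:ADJ}
For $\Pi\in H^N_{\alpha+1}$ and $v\in\cP_n$, uniformly in $n$,
\begin{align}
\big|\langle P_n\cD\Pi,v\rangle_{\alpha,N}+\langle\Pi,Dv\rangle_{\alpha+1,N}\big|&\lesssim\|\Pi\|_N\|v\|_{\alpha,N},\label{E:ADJ1}\\
\|P_n\cD\Pi\|_{\alpha,N-1}&\lesssim\|\Pi\|_N .\label{E:ADJ2}
\end{align}
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{E:D}
\cD\Pi=w^{-\alpha}\dv(w^{\alpha+1}\Pi)+f,\qquad f=w\,\Pi\,\nabla\log\varrho .
\end{equation}
Lemmas~\ref{L:PROFILE} and \ref{L:PROD} give $\|f\|_{\alpha,N}\lesssim\|\Pi\|_N$. For $M\le N$, Lemma~\ref{L:JACOBI}, one integration by parts and \eqref{E:INTER} give
\[
\langle P_n\cD\Pi,v\rangle_{\alpha,M}=\langle\cD\Pi,L_\alpha^Mv\rangle_{\alpha,0}=-\langle\Pi,Dv\rangle_{\alpha+1,M}+\langle f,v\rangle_{\alpha,M}.
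\]
Taking $M=N$ proves \eqref{E:ADJ1}. For $M=N-1$, the right side is $O(\|\Pi\|_N\|v\|_{\alpha,N-1})$ by \eqref{E:CS} and \eqref{E:TRIV}. Taking $v=P_n\cD\Pi$ proves \eqref{E:ADJ2}.
\end{proof}

The \emph{Galerkin system} is \eqref{E:SYS} with the first equation and its datum replaced by
\[
v'=c^2P_n\cD\Pi,\qquad v(0)=P_nv_0 .
\]
The other three equations and their data are unchanged.

\begin{proposition}\label{P:ENERGY}
If $\cN(0)$ is sufficiently small, then for every $n$ the Galerkin system has a solution on $[0,1)$ with $\|G\|_{N-1}\le\epsilon_*/2$, and uniformly in $n$ and $s$,
\begin{equation}\label{E:BOUND}
a^{-2}\big(\|v\|_{\alpha,N}^2+\|\omega\|_N^2\big)+b^2\big(\|\Pi\|_N^2+\|G\|_N^2\big)\lesssim\cN(0).
\end{equation}
\end{proposition}

\begin{proof}
Substitute the first two equations into the last two. We obtain an ordinary differential equation for $v\in\cP_n$ and $G,\Pi,\omega\in H^N_{\alpha+1}$, on the open set $\|G\|_{N-1}<\epsilon_*$. By Lemma~\ref{L:PROD}, its right side is continuous, and is bounded and Lipschitz on bounded sets, locally uniformly in $s<1$. It is therefore enough to prove the stated bounds a priori.

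\smallskip\noindent\textbf{The energy.} Write $\sC,\sK,\sW$ for the maps evaluated at $F$. For $|Z|\le N$ put
\[
G_Z=ZG-\sC^{-1}Z\Pi,\qquad\omega_Z=Z\omega-\sW Zv,
\]
and define
\[
E=a^{-2}\Big(\|v\|_{\alpha,N}^2+\sum_{|Z|\le N}|\omega_Z|_Z^2\Big)+b^2\sum_{|Z|\le N}\Big((\sC^{-1}Z\Pi,Z\Pi)_Z+|G_Z|_Z^2\Big).
\]
The maps $\sC^{\pm1}$ and $\sW$ are bounded pointwise, so $E$ is comparable to the left side of \eqref{E:BOUND}. Also $E(0)\lesssim\cN(0)$, since $\|P_nv_0\|_{\alpha,N}\le\|v_0\|_{\alpha,N}$ and $\|\Pi(0)\|_N\lesssim\|G(0)\|_N$.

Applying $Z$ to the last two equations in \eqref{E:SYS} gives
\begin{equation}\label{E:Z}
\begin{aligned}
\sC^{-1}Z\Pi'&=ZDv+e_Z,\qquad\text{where }e_Z=\sC^{-1}\big([Z,\sC]G'+Zr_1\big),\\
G_Z'&=-e_Z-(\sC^{-1})'Z\Pi,\\
\omega_Z'&=[Z,\sW]v'+Zr_2-\sW'Zv .
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{The errors.} Suppose $E\le1$. From \eqref{E:TRIV}, \eqref{E:ADJ2} and Lemmas~\ref{L:PROFILE}, \ref{L:TIME} and \ref{L:PROD},
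\begin{gather*}
\|G'\|_{N-1}\le\|v\|_{\alpha,N}\lesssim a\sqrt E,\qquad\|v'\|_{N-1}\lesssim c^2\|\Pi\|_N\lesssim a^2b\sqrt E,\\
\|F'\|_{L^\infty}\lesssim a,\qquad\|\sC\|_N+\|\sK\|_N+\|\sW\|_N\lesssim1+\|G\|_N\lesssim b^{-1},\\
\|r_1\|_N\lesssim a\|G\|_N+b^{-1}\|\omega\|_N\lesssim ab^{-1}\sqrt E,\qquad\|r_2\|_N\lesssim c^2\|G\|_N\lesssim a^2\sqrt E .
\end{gather*}
Insert these in \eqref{E:Z}, using the commutator bound \eqref{E:COMM} and $|(\sC^{-1})'|+|\sW'|\lesssim|F'|$. The result is
\[
b\,|e_Z|_Z+b\,|G_Z'|_Z+a^{-1}|\omega_Z'|_Z\lesssim a\sqrt E .
\]

\smallskip\noindent\textbf{Conclusion.} The weights $a^{-2}$ and $b^2$ are nonincreasing, and $a^{-2}c^2=b^2$. Hence
\[
\tfrac12E'\le b^2\Big(\langle P_n\cD\Pi,v\rangle_{\alpha,N}+\langle\Pi,Dv\rangle_{\alpha+1,N}\Big)+CaE\lesssim aE,
\]
where the last step is \eqref{E:ADJ1}. Since $a$ is integrable, Gronwall's inequality gives $E\lesssim\cN(0)$. Moreover
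\[
\|G(s)\|_{N-1}\le\|G(0)\|_{N-1}+C\int_0^sa\sqrt E\lesssim\sqrt{\cN(0)} .
\]
For small $\cN(0)$ these bounds give $E\le\frac12$ and $\|G\|_{N-1}\le\epsilon_*/2$. By continuity they persist, and the solution extends to $[0,1)$.
\end{proof}

\section{Passage to the Limit}\label{S:LIMIT}

\begin{proof}[Proof of Proposition~\ref{P:MAIN}]
\textbf{Existence.} Fix $s_0<1$. On $[0,s_0]$ the Galerkin solutions $(v_n,G_n,\Pi_n,\omega_n)$ are bounded in $H^N_{\alpha+1}$. By \eqref{E:ADJ2} and the equations, their time derivatives are bounded in $H^{N-1}_{\alpha+1}\subset C^3(\bar\Omega)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges in $C([0,s_0];C^2(\bar\Omega))$ for every $s_0<1$. The limit has $J>0$, and it satisfies \eqref{E:BOUND} at each time by weak lower semicontinuity.

By \eqref{E:D}, $\cD\Pi_n\to\cD\Pi$ uniformly. Polynomials are dense in $H^0_\alpha$, so $P_n\cD\Pi_n\to\cD\Pi$ in $H^0_\alpha$, at each time and boundedly, and $P_nv_0\to v_0$. Thus the time-integrated equations pass to the limit and give \eqref{E:SYS} with the prescribed data. The right sides of \eqref{E:SYS} are continuous in $s$ with values in $C^1(\bar\Omega)$, so Proposition~\ref{P:CONSTR} applies and yields a classical solution. Finally,
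\[
\|u(s)\|_{\alpha,N}\le\|u_0\|_{\alpha,N}+\int_0^s\|v\|_{\alpha,N}\lesssim\sqrt{\cN(0)},
\]
so that $\cN(s)\lesssim\cN(0)$.

\smallskip\noindent\textbf{Uniqueness.} Let $\chi,\tilde\chi$ be classical solutions on $[0,s_0]$ with the same data, and let constants depend on them and on $s_0$. The derivation of \eqref{E:SYS} used only that $By$ is a solution. So \eqref{E:SYS} holds for the differences, with $D\tilde\chi$ and $\tilde\chi''$ in place of $B$ and $B''y$, and $|r_1|+|r_2|\lesssim|G|+|\omega|$. Form $E$ with $N$ replaced by $0$. Then \eqref{E:Z} contains no commutators, and the analogue of \eqref{E:ADJ1} follows from \eqref{E:D} by one integration by parts. Hence $E'\lesssim E$ and $E(0)=0$, so $\chi=\tilde\chi$.
\end{proof}

\appendix

\section{Weighted Sobolev--Hardy Inequality}\label{A:SOB}

\begin{lemma}\label{L:EMB}
Polynomials are dense in $H^M_q$. Moreover $H^{N-1}_{\alpha+1}\subset C^3(\bar\Omega)$, and
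\begin{equation}\label{E:SUP}
\|w^{o(Z)/2}Zf\|_{L^\infty}\lesssim\|f\|_{N-1}\qquad\text{if }|Z|\le N/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_\lambda(y)=f(\lambda y)$ with $\frac12<\lambda<1$. Then $Zf_\lambda=\lambda^{o(Z)}(Zf)_\lambda$. Since $w(y)\le w(\lambda y)$, these dilations are uniformly bounded on each $H^0_q$, and so $f_\lambda\to f$ in $H^M_q$ as $\lambda\uparrow1$. Each $f_\lambda$ lies in the ordinary space $H^M(\Omega)$, in which polynomials are dense.

Now let $g$ be a polynomial and $j,q\ge0$. Multiply $\dv(w^{j+1}y)=(2j+5)w^{j+1}-2(j+1)w^j$ by $g^2$, integrate by parts and use the Cauchy--Schwarz inequality. This gives Hardy's inequality
\[
\int w^jg^2\lesssim\int w^{j+2}\big(g^2+|\nabla g|^2\big).
\]
On the centred ball of radius $\max(|y|,\frac12)$ we have $w\ge\frac34w(y)$. Use the embedding $H^2\subset C^0$ on that ball, and then Hardy's inequality $l=\lceil q\rceil+2$ times:
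\[
w(y)^jg(y)^2\lesssim\sum_{|\nu|\le2}\int w^j|\partial^\nu g|^2\lesssim\sum_{|\nu|\le l+2}\int w^{j+2l}|\partial^\nu g|^2\lesssim\|g\|_{q+j,\lceil q\rceil+4}^2 .
\]
The last step holds because $2l\ge q+|\nu|$.

The choice $g=Zf$, $j=o(Z)$, $q=\alpha+1$ proves \eqref{E:SUP}, since $N/2+\lceil\alpha\rceil+5\le N-1$. The choice $g=\partial^\nu f$, $j=0$, $q=\alpha+1+|\nu|$ with $|\nu|\le3$ proves the embedding, since $\lceil\alpha\rceil+11\le N-1$.
\end{proof}

\begin{lemma}\label{L:PROD}
For $M\in\{N-1,N\}$ and $|Z|\le N$,
\begin{align}
\|fg\|_M&\lesssim\|f\|_M\|g\|_{N-1}+\|f\|_{N-1}\|g\|_M,\label{E:PROD}\\
\big|[Z,f]g\big|_Z&\lesssim\|f\|_N\|g\|_{N-1},\label{E:COMM}\\
\|wf\|_{\alpha,N}&\lesssim\|f\|_N .\label{E:W}
\end{align}
If $h$ is a smooth function on $\GL$ and $\|G\|_{N-1}\le\epsilon_*$, then
\[
\|h(B+G)-h(B)\|_N\lesssim\|G\|_N .
\]
For such $G$, the map $(s,G)\mapsto h(B(s)+G)\in H^N_{\alpha+1}$ is continuous, and it is Lipschitz in $G$ on bounded subsets of $H^N_{\alpha+1}$.
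\end{lemma}

\begin{proof}
We have $Z(fg)=\sum Z_1f\,Z_2g$, summed over complementary subwords, and $o(Z)=o(Z_1)+o(Z_2)$. Bound the factor with the shorter word by \eqref{E:SUP} and the other in its weighted $L^2$ norm. This proves \eqref{E:PROD}. It also proves \eqref{E:COMM}, in which $|Z_2|\le N-1$.

For \eqref{E:W}, expand $Z(wf)$ in the same way. If $o(Z_1)=0$, then $Z_1w$ is $w$ or $0$. Otherwise $o(Z_2)\le o(Z)-1$. In both cases the missing power of $w$ is supplied.

For a nonempty word, $Zh(B+G)$ is a sum of terms $h^{(j)}(B+G)(Z_1G,\dots,Z_jG)$, and \eqref{E:SUP} applies to all factors but one. The empty word is handled by the mean value theorem. The last assertion follows from \eqref{E:PROD} and the formula $h(F)-h(\tilde F)=\int_0^1h^{(1)}\big(\tilde F+\lambda(F-\tilde F)\big)(F-\tilde F)\,d\lambda$.
\end{proof}

\section{Derivative Operators}\label{A:DER}

\begin{proof}[Proof of Lemma~\ref{L:COMPARE}]
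Recall that $\rho\sim w^\alpha$ and $e^S\sim1$. The operator $X_r^j\sd^\beta$ is a combination, with bounded coefficients, of words with $|Z|\le j+|\beta|$ and $o(Z)\le j$. Conversely, where $r\ge\frac14$, the identity $r^2\partial_i=y_iX_r+\sum_ly_l\sd_{li}$ expresses a word $Z$ through the $X_r^j\sd^\beta$ with $j\le o(Z)$ and $j+|\beta|\le|Z|$. Here we use that the rotations commute with $X_r$ and span a Lie algebra. Where $r\le\frac34$, we have $w\sim1$ and use the $\partial^\nu$. At each point $\psi\ge\frac12$ or $1-\psi\ge\frac12$. Therefore
\begin{equation}\label{E:NORMS}
\sum_{|Y|\le M}\int w^q|Yf|^2\,dm_Y\sim\|f\|_{\alpha+q,M}^2\qquad(q=0,1).
\end{equation}
In particular $\|\theta\|_{\alpha,N}^2\lesssim\min(\cS^N,\cN)$. So $\|G\|_{N-1}\le\epsilon_*$, and $|\nabla_\eta f|\sim|Df|$.

The commutator $[\partial_i,Y]$ is a constant-coefficient combination of operators $\tilde Y\partial_l$, and also of operators $\partial_l\tilde Y$, where $\tilde Y$ is obtained from $Y$ by deleting factors. Since $dm_Y\lesssim dm_{\tilde Y}$, it follows that $\sum_{|Y|\le M}\int w|DYf|^2dm_Y\sim\|Df\|_M^2$.

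Put $\lambda=(1+t)^2/\mu$. Checking $\gamma\le\frac53$ and $\gamma>\frac53$ in the definitions, we find
\[
\mu^{d+3-3\gamma}\sim b^2,\qquad\mu^d\sim\lambda^2a^{-2}.
\]
Since $u=B\theta$, $v=B'\theta+\lambda BV$ and $|B'|\lesssim a$,
\begin{equation}\label{E:SEQ}
\cS^N\sim\|\theta\|_{\alpha,N}^2+\mu^d\|V\|_{\alpha,N}^2+b^2\|D\theta\|_N^2\sim\|u\|_{\alpha,N}^2+a^{-2}\|v\|_{\alpha,N}^2+b^2\|G\|_N^2 .
\end{equation}
In particular $b\|F\|_N\lesssim1$.

For the curl, $\mathscr A=F^{-1}B$ and $\Lambda=(\det B)^{2/3}B^{-1}B^{-\top}$ give
\begin{equation}\label{E:CURL}
\begin{aligned}
\Curl f&=(\det B)^{2/3}B^{-1}F^{-\top}\{F,BDf\}F^{-1}B^{-\top},\\
\omega&=\lambda\{F,BDV\}+\{F,B'B^{-1}G\}+\{G,B'\}.
\end{aligned}
\end{equation}
By \eqref{E:COMM} and the formula for $[\partial_i,Y]$, the norm of $Y\{F,BDV\}-\{F,BDYV\}$ in $L^2(w\,dm_Y)$ is $O(\|F\|_N\|DV\|_{N-1})=O(b^{-1}\|V\|_{\alpha,N})$. The terms of $\cB^N$ with $|Y|<N$ are $O(\|V\|_{\alpha,N}^2)$. Hence
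\[
\cB^N+\|V\|_{\alpha,N}^2\sim b^2\|\{F,BDV\}\|_N^2+\|V\|_{\alpha,N}^2 .
\]
By \eqref{E:PROD}, the last two terms in \eqref{E:CURL} are $O(a\|G\|_N)$ in $H^N_{\alpha+1}$. Thus
\[
\cS^N+\mu^d\cB^N\sim\cS^N+a^{-2}b^2\|\omega\|_N^2,
\]
and \eqref{E:SEQ} completes the proof.
\end{proof}

\section{Regularity at the Centre}\label{A:CENTRE}

This appendix is not used in the proof of Theorem~\ref{T:MAIN}. Let $e_1,e_2$ be the first two coordinate vectors. For every $\phi\in\mathcal Z_k$, the data
\[
(\theta_0,V_0)=(\epsilon\,y_j^2e_j,\,0),\qquad j=1,2,
\]
satisfy $\cS^N(0)+\cB^N(0)=O(\epsilon^2)$.

\begin{proposition}
Do not assume \eqref{E:H}. Suppose that, for some small $\epsilon>0$, each of these two data has a solution on some time interval, with $\cS^N+\cB^N$ bounded. Then \eqref{E:H} holds.
\end{proposition}

\begin{proof}
We use ordinary Sobolev spaces on a ball about the origin, and shrink the ball and the time interval as needed. By hypothesis and \eqref{E:CURL}, $F$, $\chi'$ and $\{F,F'\}$ are bounded in $H^N$. The profiles are $C^1$ near the origin, so Lemma~\ref{L:ID} is available, and \eqref{E:PIOLA} gives
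\begin{equation}\label{E:CENTRE}
F^\top\chi''=c^2J^{1-\gamma}\Big(\delta y+\gamma\,\frac p\rho\,\nabla\log J\Big).
\end{equation}
Fix a small $s>0$ and put
\[
\xi=\int_0^sF^\top\chi''=\big[F^\top\chi'\big]_0^s-\int_0^s(F')^\top\chi'\in H^{N-1}.
\]
Initially $\nabla\log J=2\epsilon e_j$ at the origin. So $\xi(0)$ is nonzero and nearly parallel to $e_j$, and we can solve the $j$-th component of the time integral of \eqref{E:CENTRE} for $p/\rho$. This gives $p/\rho\in H^{N-1}$, and then \eqref{E:CENTRE} shows that $\chi''$ is bounded in $H^{N-1}$. For $|\nu|=N$,
\[
\partial^\nu\xi=\big[F^\top\partial^\nu\chi'\big]_0^s+\int_0^s\Big([\partial^\nu,F^\top]\chi''-(F')^\top\partial^\nu\chi'\Big)\in L^2,
\]
so $\xi\in H^N$. Integrating $\{F,F'\}'=\sW(F)\chi''$ shows that $\xi\wedge\nabla S\in H^N$.

The two data give two such fields $\xi$, linearly independent near the origin. The wedge products with them determine $\nabla S$ through a linear map with coefficients in $H^N$. Hence $S\in H^{N+1}$. Finally, $\nabla p^{1-1/\gamma}=-\delta(1-1/\gamma)e^{-S/\gamma}y$ gives $p\in H^{N+2}$, and so $\rho=(pe^{-S})^{1/\gamma}\in H^{N+1}$.
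\end{proof}

\end{document}
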